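\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\Sg{\mathfrak S}
\newcommand\CT{\operatorname{CT}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\title{Macdonald operators at infinity of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To every partition $\ka$ we attach an operator on symmetric functions which is
diagonal in the Macdonald basis. Its eigenvalue is an inhomogeneous
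Hall--Littlewood polynomial of shape $\ka$. These operators form a linear basis
of the algebra generated by the Macdonald operators at infinity. We write each
of them as a normally ordered differential operator in the power sums. The
symbol is a sum, over pairs of fillings of $\ka$, of products of two LLT
functions. When $\ka$ is one column this is the theorem of Nazarov and Sklyanin.
We deduce the normally ordered form of every element of the algebra, including
the Capelli operators of all shapes.
\end{abstract}

\section*{Introduction}

The Macdonald polynomials in $N$ variables are the common eigenfunctions of $N$
commuting $q$-difference operators \cite{M}. The polynomials, and the suitably
normalised operators, have limits as $N\to\infty$. The limits $M_\la$ of the
polynomials form a basis of the ring $\La$ of symmetric functions, which is
freely generated by the power sums $p_1,p_2,\ldots$ The limits of the operators
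are therefore differential operators in the $p_n$. One would like to know them
in \emph{normally ordered} form, with all derivatives standing on the right.

Nazarov and Sklyanin \cite{NS1} considered the series
$A(u)=\sum_{k\ge0}A^{(k)}/(u;t^{-1})_k$ defined by
\begin{equation}\label{Au}
A(u)\,M_\la=\prod_{i\ge1}\frac{\xi_i-u}{t^{i-1}-u}\cdot M_\la\,,
\qquad \xi_i=q^{-\la_i}t^{i-1},
\end{equation}
and proved that
\begin{equation}\label{NS}
A^{(k)}=\sum_{\ell(\la)=k}q^{-|\la|}\,Q_\la P_\la^*\,.
\end{equation}
Here $P_\la,Q_\la$ are the Hall--Littlewood functions and the star denotes the
adjoint for the Macdonald bilinear form. Closely related formulas are due to
Shiraishi \cite{S} and to Awata and Kanno \cite{AK}. Cuenca \cite{C} extended
\eqref{NS} by replacing the eigenfunctions $M_\la$ with the interpolation
Macdonald functions. In all these results the eigenvalue is an inhomogeneous
version of an elementary symmetric polynomial, so that its shape is one column.
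The $A^{(k)}$ generate a commutative algebra $\mathcal A$, but already the
product of two sums \eqref{NS} is not normally ordered.

Other elements of $\mathcal A$ have been described in several ways. They are
constant terms of products of vertex operators, weighted by elements of a
shuffle algebra \cite{FHHSY,N}. Explicit weights are known for Schur and LLT
functions \cite{B2}, and others arise as lattice partition functions \cite{GG}.
The eigenvalues of one-row shape come from the powers of a Lax operator
\cite{NS2,NS3}. Recently Mickler \cite{Mi} obtained Schur function eigenvalues
from traces of products of Lax operators. Thibon \cite{T} realised the
interpolation eigenvalues by a deformed class product, using \eqref{NS} for the
columns. We know of no analogue of the sum \eqref{NS} for general shapes in
these works or elsewhere.

This article gives such an analogue. For any partition $\ka$ let $A_\ka$ be the
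operator whose eigenvalue on $M_\la$ is Cuenca's inhomogeneous Hall--Littlewood
polynomial of shape $\ka$ in the $\xi_i$, normalised as in \eqref{Phi}. The
$A_\ka$ form a basis of $\mathcal A$, and $A_{(1^k)}=A^{(k)}$. We prove that
$$
A_\ka=\frac1{b_\ka(t)}\sum_{\al,\be}
q^{-|\be|}\,t^{\iota(\be)-\iota(\al)}\,
Q_{\be/\al^\leftarrow}\,Q_{\be/\al}^*\,.
$$
Here $\al$ and $\be$ are fillings of the diagram of $\ka$, the arrow shifts each
row by one box, and $Q_{\be/\al}$ is a plethystically transformed LLT polynomial
depending only on $t$. As in \eqref{NS}, the parameter $q$ enters the symbol
only through a monomial. We also show that sums of the operators
$Q_\la P_\la^*$ give nothing beyond the span of the $A^{(k)}$, so the form of
\eqref{NS} has to be enlarged.

As a consequence, every element of $\mathcal A$ is given by the same sum with one
more scalar weight, which depends only on $\ka$. For the products
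$A(u_1)\cdots A(u_r)$ we evaluate this weight in closed form. For the Capelli
operators, whose eigenvalues are the interpolation Macdonald polynomials, the
weight is an explicit constant term. We have no product formula for the latter,
and we do not treat Cuenca's inhomogeneous eigenfunctions.

Our proof does not use \eqref{NS}. As in \cite{NS1}, we act on the reproducing
kernel. We do so with Cherednik operators, in the spirit of \cite{KN,NS3}, and
arrive at a constant term of the kind studied in \cite{B2}. We then expand it by
the Cauchy identity for nonsymmetric Hall--Littlewood polynomials \cite{MN,B1}.
The idea of this last step is due to Blasiak, Haiman, Morse, Pun and Seelinger
\cite{B1}, who used it to compute the action of certain operators on the
vector~$1$.

Section \ref{sec1} introduces the functions involved, states the theorem and
derives its consequences. Section \ref{sec2} contains the proof. A reference
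such as [III.2.15] means formula (2.15) in Chapter III of the book \cite{M}.

\section{Symmetric functions}\label{sec1}

\subsection{Hall--Littlewood and Macdonald functions}

We work over $\FF=\mathbb Q(q,t)$ and write $s=q^{-1}$. Let $\La_N$ be the
algebra of symmetric polynomials in $x_1,\ldots,x_N$. Put
$$
(u;t)_k=\prod_{i=0}^{k-1}(1-ut^i),\qquad
[k]!=\frac{(t;t)_k}{(1-t)^k},\qquad
n_\la=\sum_i(i-1)\la_i\,.
$$
The Hall--Littlewood functions are related by $Q_\la=b_\la(t)P_\la$, where
$b_\la(t)=\prod_{j\ge1}(t;t)_{m_j}$ and $m_j$ is the multiplicity of $j$ in
$\la$. For two collections of variables $X$ and $Y$ we have [III.4.4]
\begin{equation}\label{Om}
\Om(X;Y):=\prod_{x\in X,\ y\in Y}\frac{1-txy}{1-xy}
=\sum_\la Q_\la(X)P_\la(Y)
=\exp\sum_{n\ge1}\frac{1-t^n}{n}\,p_n(X)\,p_n(Y).
\end{equation}

The Macdonald functions $M_\la$ are orthogonal for the bilinear form [VI.1.5].
For $f\in\La$ let $f^*$ be the adjoint of multiplication by $f$ with respect to
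that form. Thus
$$
p_n^*=n\,\frac{1-q^n}{1-t^n}\,\frac{\partial}{\partial p_n}\,.
$$

\subsection{Reproducing kernel}

Let $X=(x_1,x_2,\ldots)$ and $Y=(y_1,y_2,\ldots)$. The kernel
$$
\Pi=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}
=\exp\sum_{n\ge1}\frac1n\,\frac{1-t^n}{1-q^n}\,p_n(X)\,p_n(Y)
$$
is a sum of nonzero multiples of all the products $M_\la(X)M_\la(Y)$, by
[VI.4.13]. Operators will always act in the variables $X$. An operator $B$ on
$\La$ is determined by its \emph{symbol} $B(\Pi)/\Pi$. The exponential form of
$\Pi$ shows that the symbol of $f\,g^*$ is $f(X)\,g(Y)$. Note also that replacing
$x_i$ by $sx_i$ multiplies $\Pi$ by $\Om(x_i;sY)$.

\subsection{Hecke operators}

Take variables $z_1,\ldots,z_n$ and put $w_i=z_i^{-1}$. Let $\si_i$ exchange
$z_i$ and $z_{i+1}$. The Demazure--Lusztig operators
\begin{equation}\label{T}
T_i=t+\frac{z_i-tz_{i+1}}{z_i-z_{i+1}}\,(\si_i-1)
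\end{equation}
satisfy the braid relations and $(T_i-t)(T_i+1)=0$. They preserve polynomials in
$z$ and polynomials in $w$, and $T_i$ commutes with multiplication by
$\si_i$-invariant functions. Direct computation gives $T_iw_i=w_{i+1}$ and
\begin{equation}\label{key}
T_i\,\frac{vz_{i+1}}{1-vz_{i+1}}=\frac{vz_i}{1-vz_i}\,\Om(v;z_{i+1}),
\qquad
T_i\,\frac{vw_i}{1-vw_i}=\frac{vw_{i+1}}{1-vw_{i+1}}\,\Om(v;w_i).
\end{equation}
The idempotent \emph{symmetriser} $S=\sum_{\si\in\Sg_n}T_\si/[n]!$ satisfies
$ST_i=T_iS=tS$ and acts by the standard formula
\begin{equation}\label{S}
Sg=\frac1{[n]!}\sum_{\si\in\Sg_n}\si\Bigl(g\prod_{i<j}\frac{tz_i-z_j}{z_i-z_j}\Bigr).
\end{equation}
By [III.2.1] the polynomial $P_\la(z)$ is a nonzero multiple of
$S(z_n^{\la_1}z_{n-1}^{\la_2}\cdots)$.

Write $\CT$ for the constant term, and put
$$
\langle g\rangle=\CT\,(g\,\Delta),\qquad
\Delta=\prod_{i<j}\frac{1-z_j/z_i}{1-tz_j/z_i}=\prod_{i<j}\Om(z_j;w_i)^{-1},
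$$
where $\Delta$ is expanded in the ratios $z_j/z_i$. The fraction in \eqref{T}
cancels one factor of $\Delta$, and the product of the other factors is
$\si_i$-invariant. Hence
\begin{equation}\label{adj}
\langle\,(T_ig)\,h\,\rangle=\langle\,g\,(T_ih)\,\rangle .
\end{equation}
The series $\Delta$ contains no positive powers of $z_1$. So \eqref{adj} implies
that for any $\si\in\Sg_n$
\begin{equation}\label{van}
\langle\,(T_\si g)\,h\,\rangle=0
\end{equation}
whenever the polynomial $g$ does not involve $z_1$ and $h$ is a power series in
$w$ divisible by $w_1\cdots w_n$.

\subsection{LLT functions}

For $\al\in\ZZ^n$ let $|\al|$ be the sum of the entries, and put
$$
\iota(\al)=\#\{\,i<j:\ \al_i<\al_j\,\}.
$$
We write $\al\ge0$ or $\al>0$ if this holds for every entry. The
\emph{nonsymmetric Hall--Littlewood polynomials} $E_\al$ are defined by
$E_\al=w_1^{\al_1}\cdots w_n^{\al_n}$ if $\iota(\al)=0$, and by
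$$
E_{\si_i\al}=T_iE_\al\quad\text{if}\quad\al_i>\al_{i+1}\,.
$$
Then $T_iE_\al=tE_\al$ if $\al_i=\al_{i+1}$. Multiplication by $w_1\cdots w_n$
increases all entries of $\al$ by~$1$.

The $T_i$ preserve the span of the monomials with all exponents in a given
interval, and at $t=1$ each $E_\al$ is a monomial. So the $E_\al$ form a basis of
the Laurent polynomials, and those with $\al\ge0$ form a basis of the polynomials
in $w$. By \eqref{S} the sum of the $E_\al$ over all distinct rearrangements
$\al$ of a partition $\la$ is $P_\la(w)$.

For $I\subset\{1,\ldots,n\}$ let $\varepsilon_I\in\ZZ^n$ be the indicator vector
of $I$, and put
$$
h(\al,I)=\#\{\,i<j:\ i\in I,\ j\notin I,\ \al_j=\al_i+1\,\}.
$$
For $\al,\be\in\ZZ^n$ define
\begin{equation}\label{G}
G_{\be/\al}=\sum\ \prod_{m\ge1}\,t^{h(\al^{(m-1)},I_m)}\,x_m^{|I_m|}\,.
\end{equation}
The sum is over all sequences $\al=\al^{(0)},\al^{(1)},\ldots$ with steps
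$\al^{(m)}=\al^{(m-1)}+\varepsilon_{I_m}$ which are eventually equal to $\be$. Up
to normalisation, this is the LLT polynomial of $n$ one-column skew diagrams
\cite{LLT,B1}. It is symmetric, as the next proof shows. Let $\theta$ be the
automorphism of $\La$ which sends $p_m$ to $(-1)^{m-1}(1-t^m)\,p_m$, and put
$$
Q_{\be/\al}=\theta(G_{\be/\al}).
$$
This function is homogeneous of degree $|\be|-|\al|$ and does not depend on $q$.
It is zero unless $\be-\al\ge0$. Pieri rules of the following kind appear in
\cite{B1,BW}.

\begin{lemma}\label{pieri}
We have
$$
\Om(X;w)\,E_\al=\sum_\be Q_{\be/\al}(X)\,E_\be\,,\qquad
\Om(X;z)\,E_\be=\sum_\al t^{\iota(\be)-\iota(\al)}\,Q_{\be/\al}(X)\,E_\al\,.
$$
\end{lemma}

\begin{proof}
We first prove by induction on $\iota(\al)$ that
\begin{equation}\label{em}
e_m(w)\,E_\al=\sum_{|I|=m}t^{h(\al,I)}\,E_{\al+\varepsilon_I}\,.
\end{equation}
If $\iota(\al)=0$ then $h(\al,I)=0$. Moreover $\al+\varepsilon_I$ can be sorted by
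exchanging adjacent entries which differ by $1$. Since $T_iw_i=w_{i+1}$, each
$E_{\al+\varepsilon_I}$ is then a monomial, and \eqref{em} holds.

Now assume \eqref{em} for some $\al$ with $\al_i>\al_{i+1}$, and apply $T_i$. Let
$\be=\al+\varepsilon_I$. If $\be_i>\be_{i+1}$ then $T_iE_\be=E_{\si_i\be}$ and
$h(\si_i\al,\si_iI)=h(\al,I)$. Otherwise $\be_i=\be_{i+1}$. Then
$T_iE_\be=tE_{\si_i\be}$ and $h(\si_i\al,\si_iI)=h(\al,I)+1$. This proves
\eqref{em} for $\si_i\al$.

Since $e_m(z)=z_1\cdots z_n\,e_{n-m}(w)$, we also get
$$
e_m(z)\,E_\be=\sum_{|I|=m}t^{h(\be,I^c)}\,E_{\be-\varepsilon_I}\,,
$$
where $I^c$ is the complement of $I$. Let $\al=\be-\varepsilon_I$. The number
$h(\be,I^c)$ counts the pairs which contribute to $\iota(\be)$ but not to
$\iota(\al)$, while $h(\al,I)$ counts those which contribute to $\iota(\al)$ but
not to $\iota(\be)$. Hence $h(\be,I^c)=h(\al,I)+\iota(\be)-\iota(\al)$.

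Iterating these two rules gives the stated equalities with $G_{\be/\al}$ in place
of $Q_{\be/\al}$, and with $\prod_{m,i}(1+x_mw_i)$ and $\prod_{m,i}(1+x_mz_i)$ in
place of $\Om(X;w)$ and $\Om(X;z)$. In particular $G_{\be/\al}$ is symmetric. It
remains to apply $\theta$ and use \eqref{Om}.
\end{proof}

Taking $\al=0$ and comparing with \eqref{Om}, we see that
\begin{equation}\label{Qb0}
Q_{\be/0}=Q_\la\quad\text{if $\be$ is a rearrangement of the partition $\la$.}
\end{equation}

\subsection{Inhomogeneous Hall--Littlewood polynomials}

Let $\ka$ be a partition of length $k$. For $N\ge k$ put
\begin{equation}\label{Phi}
\Phi_\ka(\xi_1,\ldots,\xi_N)=t^{-n_\ka}\sum_{\si}\,\si\Bigl(\,
\prod_{i=1}^k\xi_i^{\ka_i-1}(\xi_i-t^{N-1})
\prod_{\ka_i>\ka_j}\frac{\xi_i-t^{-1}\xi_j}{\xi_i-\xi_j}\Bigr),
\end{equation}
where $\si$ runs over $\Sg_N$ modulo the stabiliser of $(\ka_1,\ldots,\ka_N)$.
For $N<k$ put $\Phi_\ka=0$. Up to the factor $t^{-n_\ka}$, this is the polynomial
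of \cite[Definition 2.1]{C} with parameter $t^{-1}$. Its component of top degree
is $t^{-n_\ka}P_\ka(\xi_1,\ldots,\xi_N;t^{-1})$. So the $\Phi_\ka$ with
$\ell(\ka)\le N$ form a basis of the symmetric polynomials in
$\xi_1,\ldots,\xi_N$.

Call a sequence $f=(f_N)_{N\ge0}$ of symmetric polynomials \emph{compatible} if
$$
f_N(\xi_1,\ldots,\xi_{N-1},t^{N-1})=f_{N-1}(\xi_1,\ldots,\xi_{N-1}).
$$
Each $\Phi_\ka$ is compatible. Indeed, at $\xi_N=t^{N-1}$ the terms of
\eqref{Phi} with $\xi_N$ among the first $k$ variables vanish, and in the other
terms each factor $\xi_i-t^{N-1}$ turns into $\xi_i-t^{N-2}$. For any compatible
$f$ define the operator $A_f$ on $\La$ by
$$
A_f\,M_\la=f_N(q^{-\la_1},q^{-\la_2}t,\ldots,q^{-\la_N}t^{N-1})\,M_\la\,,
\qquad N\ge\ell(\la).
$$
We write $A_\ka$ for $A_f$ when $f=\Phi_\ka$.

The compatible sequences of bounded degree form an algebra with basis $\Phi_\ka$.
Comparing top components shows that it is freely generated by the
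$\Phi_{(1^k)}$ with $k\ge1$. The case $r=1$ of \eqref{prod} below, whose proof
concerns only eigenvalues, gives $A_{(1^k)}=A^{(k)}$. Thus the $A_\ka$ form a
basis of the algebra $\mathcal A$ generated by the $A^{(k)}$.

\subsection{Operators of arbitrary shape}

Let $\ka$ be a partition of $n$. List the boxes of its diagram column by column
from left to right, reading each column from the first row to the last. A filling
of the boxes by integers then becomes a vector in $\ZZ^n$. For any filling $\al$
let $\al^\leftarrow$ be obtained by moving every entry one box to the left, the
first entry of each row going to the end of that row.

\begin{theorem}
For every partition $\ka$ we have
\begin{equation}\label{main}
A_\ka=\frac1{b_\ka(t)}\sum_{\al,\be}
q^{-|\be|}\,t^{\iota(\be)-\iota(\al)}\,
Q_{\be/\al^\leftarrow}\,Q_{\be/\al}^*\,.
\end{equation}
Here $\be$ runs over all fillings of $\ka$ by positive integers, and $\al$ runs
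over all fillings which are zero in the first column and positive elsewhere.
\end{theorem}

Call $d=|\be|-|\al|$ the \emph{degree} of a term of \eqref{main}. In a nonzero
term $\be-\al\ge0$ and $\be-\al^\leftarrow\ge0$. Hence in each row the sum of the
entries of $\be-\al$ is positive, and is at least the largest entry of $\al$ in
that row. So $d\ge\ell(\ka)$, and there are finitely many nonzero terms of each
degree. In particular only finitely many terms act on a given symmetric function.

If $\ka=(1^k)$ then $\al=0$. The sum of $t^{\iota(\be)}$ over the rearrangements
$\be$ of a partition $\la$ of length $k$ equals $(t;t)_k/b_\la(t)$. So by
\eqref{Qb0} the equality \eqref{main} becomes \eqref{NS}.

The first new case is $\ka=(2)$. Here $\al=(0,a)$ and $\al^\leftarrow=(a,0)$, and
the terms of degrees $1$ and $2$ are
$$
A_{(2)}=s^2Q_1P_1^*+\frac{s^3\,(Q_{11}Q_2^*+Q_2Q_{11}^*)
+\bigl((1-t)s^3+s^4\bigr)\,Q_2Q_2^*}{1-t}+\ldots
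$$
On $M_{(1,1)}=e_2$ they give the eigenvalue $s(s-1)\,t(1+t)=\Phi_{(2)}(s,st)$, as
they should. The mixed terms $Q_2Q_{11}^*$ and $Q_{11}Q_2^*$ reflect a general
fact.

\begin{proposition}
If an operator $B=\sum_\la\phi_\la\,q^{-|\la|}Q_\la P_\la^*$ with
$\phi_\la\in\FF$ is diagonal in the Macdonald basis, then $\phi_\la$ depends only
on $\ell(\la)$.
\end{proposition}

\begin{proof}
By subtracting multiples of the operators \eqref{NS} we may assume that
$\phi_{(1^k)}=0$ for all $k\ge0$. Suppose that some $\phi_\la\ne0$, and let $d$
be the least size of such a $\la$. The component of $B(\Pi)$ of degree $d$ gives
$$
\sum_{|\la|=d}\phi_\la\,q^{-d}\,Q_\la(X)P_\la(Y)
=\sum_{|\mu|=d}\psi_\mu\,M_\mu(X)M_\mu(Y)
$$
with some $\psi_\mu\in\FF$, not all zero. Take $\mu$ maximal in the dominance
order with $\psi_\mu\ne0$. The expansion of the $M_\nu$ in the $P_\nu$ is
unitriangular. Comparing the coefficients of $P_\mu(Y)$, we get $\phi_\mu\ne0$
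and $M_\mu=P_\mu$. Setting $q=t$ shows that $P_\mu$ is a Schur function. But every
Schur function of degree $d$ contains $P_{(1^d)}$ with a nonzero coefficient, as
one sees at $t=1$. So $\mu=(1^d)$, a contradiction.
\end{proof}

\subsection{Products and Capelli operators}

In this subsection the coefficients of compatible sequences may lie in any
extension of $\FF$. Their degrees need not be bounded.

\begin{corollary}
For any compatible sequence $f$ we have
\begin{equation}\label{all}
A_f=\sum_\ka\frac{c_\ka(f)}{b_\ka(t)}\sum_{\al,\be}
q^{-|\be|}\,t^{\iota(\be)-\iota(\al)}\,
Q_{\be/\al^\leftarrow}\,Q_{\be/\al}^*\,,
\end{equation}
where $\al,\be$ are as in the theorem and, with $k=\ell(\ka)$,
\begin{equation}\label{weight}
c_\ka(f)=t^{n_\ka}\,\CT\Bigl(f_k(\xi_1,\ldots,\xi_k)
\prod_{i=1}^k\frac{\xi_i^{-\ka_i}}{1-t^{k-1}/\xi_i}
\prod_{i<j}\frac{1-\xi_j/\xi_i}{1-t^{-1}\xi_j/\xi_i}\Bigr).
\end{equation}
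All denominators in \eqref{weight} are expanded as geometric series.
\end{corollary}

\begin{proof}
Expand $f_N$ in the basis of the $\Phi_\ka$ with $\ell(\ka)\le N$. By
compatibility the coefficient of $\Phi_\ka$ does not depend on $N\ge\ell(\ka)$.
Only finitely many $\ka$ of each length occur, so the sum \eqref{all} is finite
in each degree. By the theorem it remains to show that
$c_\ka(\Phi_\nu)=\de_{\ka\nu}$ for $\ell(\nu)\le k$.

We use the bracket $\langle\ \rangle$ and the symmetriser $S$ in $k$ variables
$z_i=\xi_i$, with $t$ replaced by $t^{-1}$. If $\ell(\nu)=k$ then
$$
\Phi_\nu(\xi_1,\ldots,\xi_k)
=t^{-n_\nu}P_\nu(\xi;t^{-1})\prod_{i}(1-t^{k-1}/\xi_i).
$$
The formula [III.2.15] and the identity \eqref{Om} give
$\langle\,\xi_1^{-\ka_1}\cdots\xi_k^{-\ka_k}P_\nu(\xi;t^{-1})\,\rangle
=\de_{\ka\nu}$, as needed. If $\ell(\nu)<k$ then, after reversing the order of
the variables in \eqref{Phi}, we see that $\Phi_\nu$ is a multiple of $Sg$ where
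$g$ does not involve $\xi_1$. So $c_\ka(\Phi_\nu)=0$ by \eqref{van}.
\end{proof}

Our first application is to the products of the series \eqref{Au}. Take
$$
f_N=\prod_{j=1}^r\prod_{i=1}^N\frac{\xi_i-u_j}{t^{i-1}-u_j}\,,
$$
and put $v_i=1/\xi_{k+1-i}$ in \eqref{weight}. Apart from the denominators of
$f_k$, the constant term becomes the coefficient of
$v_1^{r-\ka_k}\cdots v_k^{r-\ka_1}$ in
$$
\prod_{i=1}^k\frac{(1-u_1v_i)\cdots(1-u_rv_i)}{1-t^{k-1}v_i}
\prod_{i<j}\frac{1-v_j/v_i}{1-t^{-1}v_j/v_i}\,.
$$
This coefficient is zero if $\ka_1>r$. Otherwise, by [III.2.15], it is the value
$R_\ka$ of the Hall--Littlewood function $Q_{(r-\ka_k,\ldots,r-\ka_1)}$ with
parameter $t^{-1}$ at
$$
p_m=\frac{t^{m(k-1)}-u_1^m-\ldots-u_r^m}{1-t^{-m}}\,.
$$
Hence, still with $k=\ell(\ka)$,
\begin{equation}\label{prod}
A(u_1)\cdots A(u_r)=\sum_{\ka_1\le r}
\frac{t^{\,n_\ka-rk(k-1)/2}\,R_\ka}{(u_1;t^{-1})_k\cdots(u_r;t^{-1})_k}\,A_\ka\,.
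\end{equation}
Together with \eqref{main} this puts the product in normal order. At
$u_1=\ldots=u_r=0$ every coefficient in \eqref{prod} equals $1$, by
[Ex.\,III.2.1]. Thus the sum of the $A_\ka$ with $\ka_1\le r$ acts on the
symmetric functions of degree $d$ as the scalar $q^{-rd}$.

Our second application is to the interpolation Macdonald polynomials $I_\mu$ of
Knop, Sahi and Okounkov \cite{K,Sa,O}, normalised as in \cite[Section 2.4]{C}.
The sequence $I_\mu$ is compatible, vanishes for $N<\ell(\mu)$, and has top
component $M_\mu$. The \emph{Capelli operator} $A_{I_\mu}$ does not annihilate
$M_\mu$, but annihilates every other $M_\la$ with $|\la|\le|\mu|$. It is given by
\eqref{all} with $f=I_\mu$. Only partitions with $|\ka|\le|\mu|$ and
$\ell(\ka)\ge\ell(\mu)$ occur, and Okounkov's tableau formula \cite{O} makes each
weight \eqref{weight} an explicit finite sum. For example,
$$
A_{I_{(2)}}=A_{(2)}+\frac{1-t^2}{1-qt}\,A_{(1,1)}-q^{-1}A_{(1)}\,.
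$$
In the formula for $A_{I_\mu}$ the terms of degree less than $|\mu|$ cancel and
may be omitted. Finally, by the triangularity just described, \emph{every}
operator diagonal in the Macdonald basis is a linear combination of Capelli
operators which is finite in each degree.

\section{Proof of the theorem}\label{sec2}

\subsection{Reduction of the proof}

Fix a nonempty partition $\ka$ of $n$ with column lengths $k_1\ge\ldots\ge k_r$,
and put $k_{r+1}=0$. Fix $N\ge k_1$. Let $\Pi_N$ be the restriction of $\Pi$ to
the variables $x_1,\ldots,x_N$. We abbreviate $(x_i,\ldots,x_j)$ to $x_{[i,j]}$.

Let the operators \eqref{T} act in $x_1,\ldots,x_N$, and put
$(\omega g)(x_1,\ldots,x_N)=g(sx_N,x_1,\ldots,x_{N-1})$. The \emph{Cherednik
operators} are
$$
C_i=t^{i-1}\,T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},
\qquad i=1,\ldots,N.
$$
They are scalar multiples of the inverses of the usual ones, written for the
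reversed order of variables. We need the following standard facts, see
\cite{KN,M2}. The $C_i$ commute. For any polynomial $g(\xi_1,\ldots,\xi_N)$ we
have the Bernstein relation
\begin{equation}\label{bern}
T_i\,g(C)=(T_ig)(C)+(\si_ig)(C)\,(T_i-t),
\end{equation}
where $T_ig$ is defined by \eqref{T} in the variables $\xi$. In particular
$T_i\,g(C)f=(T_ig)(C)f$ for $f\in\La_N$. For $0\le k\le N$,
\begin{equation}\label{pi}
\pi_k:=C_1\cdots C_k=t^{k(k-1)/2}\,W_k\,\omega^k,\qquad
W_k=U_k\cdots U_1,\qquad U_i=T_i\cdots T_{N-k+i-1}\,.
\end{equation}
Here $\omega^kg=g(sx_{[N-k+1,N]},x_{[1,N-k]})$. The operator $W_k$ is the Hecke
element of the permutation which moves the last $k$ places to the front, and
$T_iW_k=W_kT_{N-k+i}$ for $i<k$.

By \eqref{S}, \eqref{bern} and \eqref{pi}, the operator $e_k(C)$ acts on $\La_N$
as
$$
t^{k(k-1)/2}\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}\frac{x_i-tx_j}{x_i-x_j}\
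\prod_{i\in I}T_{s,x_i}\,,
$$
where $T_{s,x_i}$ replaces $x_i$ by $sx_i$. This is $t^{k(N-1)}$ times
Macdonald's operator with parameters $q^{-1},t^{-1}$. By [VI.4.14] and [VI.4.15],
any symmetric polynomial $g(C)$ therefore acts on $M_\la(x_{[1,N]})$ by the value
of $g$ at $\xi_i=q^{-\la_i}t^{i-1}$. So the restriction of $A_\ka(\Pi)$ to $N$
variables is $\Phi_\ka(C)\,\Pi_N$.

Let $S_l$ be the symmetriser in the variables $x_{[l+1,N]}$. Put
$$
Z=\prod_{i\le k_1}(C_i-t^{N-1}),\qquad
g=\prod_{i\le k_1}\xi_i^{\ka_i-1}(\xi_i-t^{N-1}),
$$
so that $g(C)=\pi_{k_r}\cdots\pi_{k_2}Z$. For $l\le k$ put
$$
a_{k,l}=\frac{t^{(k-l)(N-k)}\,[N-k]!}{(1-t)^{k-l}\,[N-l]!}\,,
\qquad\text{and let}\qquad
a_j=\prod_{i=1}^jt^{k_i(k_i-1)/2}\,a_{k_i,k_{i+1}}\,.
$$
Apply \eqref{S} to $g$, summing first over the stabiliser of
$(\ka_1,\ldots,\ka_N)$ by [III.1.4]. The number of pairs with $\ka_i>\ka_j$ is
$e=\sum_j(k_j-k_{j+1})(N-k_j)$. We get
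$$
S_0\,g=\frac{[N-k_1]!}{[N]!}\prod_j[k_j-k_{j+1}]!\ \,t^{e+n_\ka}\,\Phi_\ka
=a_r\,b_\ka(t)\,\Phi_\ka\,.
$$
If $l'\le l$ then $S_{l'}S_l=S_{l'}$, and $S_l$ commutes with $\pi_{l'}$ by
\eqref{bern}. Therefore
\begin{equation}\label{word}
a_r\,b_\ka(t)\,\Phi_\ka(C)\,\Pi_N
=(S_0\,\pi_{k_r})\,(S_{k_r}\pi_{k_{r-1}})\cdots(S_{k_3}\pi_{k_2})\,(S_{k_2}Z)\,\Pi_N\,.
\end{equation}
There is one factor here for each column of $\ka$. We start with the first
column. Put
$$
\Theta(z_1,\ldots,z_{k_1})=\sum_{\ell(\la)=k_1}P_\la(z_1,\ldots,z_{k_1})\,Q_\la(sY).
$$
This series is divisible by $z_1\cdots z_{k_1}$.

\begin{lemma}\label{first}
With $k=k_1$ we have
$Z\,\Pi_N=t^{k(k-1)/2}\,\Pi_N\cdot W_k\,\Theta(x_{[N-k+1,N]})$.
\end{lemma}

\begin{proof}
Let $S'$ and $S''$ be the symmetrisers in the first $k$ and in the last $k$
variables. Take $f\in\La_N$ and $0\le j\le k$. The polynomial
$S'(\xi_1\cdots\xi_j)$ is a nonzero multiple of $e_j(\xi_1,\ldots,\xi_k)$. So by
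\eqref{bern} and \eqref{pi} the operator $e_j(C_1,\ldots,C_k)$ sends $f$ to a
multiple of $S'W_j\,\omega^jf$.

Let $V=U_k\cdots U_{k-j+1}$, with the $U_i$ taken from $W_k$. It moves the last
$j$ places to the places $k-j+1,\ldots,k$. Hence $W_j=T_\si V$ for some
$\si\in\Sg_k$. Also $W_k=V\,U_{k-j}\cdots U_1$, and $U_{k-j}\cdots U_1$ acts on
$\omega^jf$ as a power of $t$, because $\omega^jf$ is symmetric in
$x_{[1,N-j]}$. It follows that $e_j(C_1,\ldots,C_k)f$ is a multiple of
$S'W_k\,\omega^jf=W_kS''\omega^jf$. The scalar does not depend on $f$, and for
$j=k$ it is $t^{k(k-1)/2}$.

By \eqref{Om} we have
$$
\omega^j\,\Pi_N=\Pi_N\sum_{\ell(\la)\le j}P_\la(x_{[N-j+1,N]})\,Q_\la(sY).
$$
By the remark after \eqref{S}, $S''P_\la(x_{[N-j+1,N]})$ is a multiple of
$P_\la(x_{[N-k+1,N]})$. Expanding $Z$ in the $e_j$, we obtain
\begin{equation}\label{ZPi}
Z\,\Pi_N=\Pi_N\sum_{\ell(\la)\le k}d_\la\,Q_\la(sY)\,W_kP_\la(x_{[N-k+1,N]})
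\end{equation}
with scalars $d_\la$. Only $j=k$ contributes when $\ell(\la)=k$, and then
$d_\la=t^{k(k-1)/2}$.

Now set $x_1=0$. By \eqref{T} we have $T_ih=t\,\si_ih$ at $x_i=0$, for any $h$.
Hence $C_1h=t^{N-1}h$ at $x_1=0$, so the left hand side of \eqref{ZPi} vanishes.
Likewise $W_kP_\la(x_{[N-k+1,N]})$ becomes
$t^{N-k}\,U_k\cdots U_2\,P_\la(x_{[N-k+2,N]})$. This is nonzero if
$\ell(\la)<k$. The $Q_\la(sY)$ are linearly independent, so $d_\la=0$ for all such
$\la$.
\end{proof}

\subsection{Further reduction}

For a set of indices $J=\{j_1<\ldots<j_m\}$ and variables $v=(v_1,\ldots,v_m)$
put
$$
K_J(v;w)=\prod_{p=1}^m\Bigl(\,\frac{v_pw_{j_p}}{1-v_pw_{j_p}}
\prod_{i<j_p}\Om(v_p;w_i)\Bigr).
$$
We write $K_m$ for $K_J$ when $J=\{1,\ldots,m\}$. Every expression inside a
bracket $\langle\ \rangle$ below is a power series in the auxiliary variables,
such as $X$ and $Y$. Its coefficients are finite sums of Laurent polynomials in
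$z$ multiplied by power series in the ratios $z_j/z_i$ with $i<j$. So each
constant term is a finite sum, and it may be taken one variable at a time.

\begin{lemma}\label{column}
Let $0\le l\le k\le N$. Let $g(z_1,\ldots,z_k)$ be a power series divisible by
$z_1\cdots z_k$, whose coefficients may depend symmetrically on $x_1,\ldots,x_N$.
Then
$$
S_l\,W_k\,g(x_{[N-k+1,N]})
=a_{k,l}\,\bigl\langle\,g(z)\,K_l(x_{[1,l]};w)\,\Om(x_{[l+1,N]};w)\,\bigr\rangle .
$$
\end{lemma}

\begin{proof}
Take $p\le p'$. Let $h(z)$ be a series in one variable $z=w^{-1}$, with $h(0)=0$
and with coefficients symmetric in $x_{[p,p']}$. Then
$h(x)=\CT_z\,h(z)\,xw/(1-xw)$. By repeated use of \eqref{key},
\begin{equation}\label{string}
T_p\cdots T_{p'-1}\,h(x_{p'})
=\CT_z\ h(z)\,\frac{x_pw}{1-x_pw}\,\Om(x_{[p+1,p']};w).
\end{equation}
Since $(1-t)\,xw/(1-xw)=\Om(x;w)-1$, the sum of these expressions over $p$
telescopes. If the coefficients of $h$ are symmetric in $x_{[l+1,p']}$, we get
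\begin{equation}\label{strings}
\sum_{p=l+1}^{p'}T_p\cdots T_{p'-1}\,h(x_{p'})
=\frac1{1-t}\,\CT_z\ h(z)\,\Om(x_{[l+1,p']};w).
\end{equation}
For $l<i\le k$ let $V_i$ be the operator on the left of \eqref{strings} with
$p'=N-k+i$. For $i\le l$ put $V_i=U_i$. We claim that
$V_i\cdots V_1\,g(x_{[N-k+1,N]})$ equals $(1-t)^{\min(i,l)-i}$ times the constant
term in $z_1,\ldots,z_i$ of
$$
g(z_{[1,i]},x_{[N-k+i+1,N]})\prod_{p<j\le i}\Om(z_j;w_p)^{-1}
\prod_{p\le\min(i,l)}\frac{x_pw_p}{1-x_pw_p}\
\prod_{p\le i}\Om(x_{[\min(p,l)+1,\,N-k+i]};w_p).
$$
To pass from $i$ to $i+1$, let $p'=N-k+i+1$. Extend each range in the last
product up to $x_{p'}$, and compensate by the factor $\Om(x_{p'};w_p)^{-1}$. The
extended factors are symmetric in the variables on which $V_{i+1}$ acts. Now
apply \eqref{string} or \eqref{strings} with $z=z_{i+1}$. This proves the claim
by induction. For $i=k$ the constant term is the bracket in the lemma.

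It remains to compare $S_lW_k$ with $V_k\cdots V_1$. The $U_i$ with $i>l$ act in
$x_{[l+1,N]}$, so $S_lW_k=t^{(k-l)(N-k)}S_l\,U_l\cdots U_1$. Decomposing into
cosets, we have
$$
[N-l]!\ S_l=[N-k]!\ V_k\cdots V_{l+1}\,S^\circ ,
$$
where $S^\circ$ is the symmetriser in $x_{[l+1,N-k+l]}$. By the claim for $i=l$,
the series $U_l\cdots U_1\,g(x_{[N-k+1,N]})$ is already symmetric in these
variables. So $S^\circ$ may be omitted, and the lemma follows.
\end{proof}

Attach the variables $z_1,\ldots,z_n$ to the boxes of $\ka$ in the chosen order.
Let $z^{(j)}$ be the variables in column $j$, and put
$z'=(z^{(2)},\ldots,z^{(r)})$. Let $J\subset\{1,\ldots,n\}$ be the set of boxes
which are not the last in their rows.

\begin{proposition}\label{ct}
The symbol of $A_\ka$ equals
\begin{equation}\label{symbol}
\frac1{b_\ka(t)}\,\bigl\langle\,\Theta(z^{(1)})\,\Om(z';sY)\,K_J(sz';w)\,\Om(X;w)\,\bigr\rangle .
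\end{equation}
\end{proposition}

\begin{proof}
Let $J_j$ be the part of $J$ in the first $j$ columns, and let $l=k_{j+1}$. We
show that the $j$ rightmost factors of \eqref{word} send $\Pi_N$ to $a_j\,\Pi_N$
times
\begin{equation}\label{state}
\bigl\langle\,\Theta(z^{(1)})\,\Om(z^{(2)},\ldots,z^{(j)};sY)\,
K_{J_j}(sz^{(2)},\ldots,sz^{(j)},x_{[1,l]};w)\,\Om(x_{[l+1,N]};w)\,\bigr\rangle .
\end{equation}
Here the bracket and $w$ refer to the first $j$ columns only. For $j=1$ this
follows from Lemmas \ref{first} and \ref{column}.

Assume it for some $j<r$, and apply $S_{l'}\pi_l$ with $l'=k_{j+2}$, using
\eqref{pi}. Put $\tilde x=x_{[N-l+1,N]}$. The operator $\omega^l$ multiplies
$\Pi_N$ by $\Om(\tilde x;sY)$ and replaces $x_{[1,l]}$ by $s\tilde x$ in
$K_{J_j}$. It turns the last factor of \eqref{state} into
$$
\Om(x_{[1,N-l]};w)=\Om(x_{[1,N]};w)\,\Om(\tilde x;w)^{-1}.
$$
Thus we get a series in $\tilde x$ whose coefficients are symmetric in
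$x_1,\ldots,x_N$. It is divisible by every variable of $\tilde x$, because of the
factor $K_{J_j}$. So Lemma \ref{column} applies, and replaces $\tilde x$ by new
variables $z^{(j+1)}$.

The product $\Om(z^{(j+1)};w)^{-1}$ supplies exactly the factors of $\Delta$
which link column $j+1$ to the earlier columns. Split $\Om(x_{[1,N]};w)$ into
$\Om(x_{[1,l']};w)$ and $\Om(x_{[l'+1,N]};w)$. The first of these, together with
$K_{J_j}$ and with the factor $K_{l'}$ from the lemma, makes up $K_{J_{j+1}}$.
The second combines with the remaining factor from the lemma. This gives
\eqref{state} for $j+1$, with the scalar $a_{j+1}$.

For $j=r$ we have $l=0$. Comparing with \eqref{word}, we see that the symbol of
$A_\ka$ agrees with \eqref{symbol} after restriction to $x_1,\ldots,x_N$. Since
$N\ge k_1$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Finishing the proof}

The series $K_m(v;w)$ is divisible by $v_1\cdots v_m\,w_1\cdots w_m$. Hence
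$$
K_m(v;w)=\sum_{\ga\in\ZZ^m,\ \ga>0}D_\ga(v)\,E_\ga(w_1,\ldots,w_m)
$$
for certain polynomials $D_\ga$. Each $D_\ga$ is homogeneous of degree $|\ga|$
and divisible by $v_1\cdots v_m$. The next lemma is a version of the Cauchy
identity and the orthogonality relations from \cite{MN,B1}. In it $n\ge m$ and
$J$ are arbitrary.

\begin{lemma}\label{cauchy}
{\rm(i)} Let $J=\{j_1<\ldots<j_m\}\subset\{1,\ldots,n\}$. Let $\ga^J\in\ZZ^n$
have the entries $\ga_p$ at the places $j_p$ and zeros elsewhere. Then
$K_J(v;w)=\sum_{\ga>0}D_\ga(v)\,E_{\ga^J}$.

{\rm(ii)} If $f$ is a polynomial in $z$ and $\de\in\ZZ^n$ has a negative entry,
then $\langle fE_\de\rangle=0$. If $f$ is divisible by $z_1\cdots z_n$, then
$\langle fE_\de\rangle=0$ unless $\de>0$.

{\rm(iii)} For any $\de\in\ZZ^n$ the bracket
$\langle D_\ga(z_{[n-m+1,n]})\,E_\de\rangle$ equals $1$ if
$\de=(0,\ldots,0,\ga)$, and equals $0$ otherwise.
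\end{lemma}

\begin{proof}
(i) For $J=\{1,\ldots,m\}$ this is the definition, as
$E_{(\ga,0,\ldots,0)}=E_\ga$. Suppose that $i\in J$, that $i+1\notin J$ and that
$i<n$. Let $J'$ be obtained from $J$ by replacing $i$ with $i+1$. Then
$T_iE_{\ga^J}=E_{\ga^{J'}}$, while $T_iK_J=K_{J'}$ by \eqref{key}. Every $J$ is
reached by such steps.

(ii) By \eqref{adj} we may assume that $\de$ is weakly decreasing. Then $E_\de$
is a monomial with a positive power of $z_n$. Neither $f$ nor $\Delta$ contains
negative powers of $z_n$, which gives the first statement. The second follows by
moving the factor $z_1\cdots z_n$ from $f$ to $E_\de$.

(iii) First let $n=m$. By (ii) we may assume that $\de>0$. Take new variables
$v_1,\ldots,v_m$ and consider $\langle K_m(z;v)\,E_\de(w)\rangle$. The variable
$z_1$ occurs in $K_m(z;v)$ only through $z_1v_1/(1-z_1v_1)$, while $E_\de\Delta$
is a power series in $w_1$ without constant term. So taking the constant term in
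$z_1$ amounts to setting $w_1=v_1$. The factors $\Om(z_j;v_1)^{-1}$ of $\Delta$
then cancel the factors $\Om(z_j;v_1)$ of $K_m$. Continuing with
$z_2,\ldots,z_m$ we get
$$
\sum_{\ga>0}\langle D_\ga(z)\,E_\de\rangle\,E_\ga(v)=E_\de(v).
$$
This is (iii) for $n=m$. In particular the $D_\ga$ are linearly independent.

Now let $n>m$. By (ii) we may assume that $\de\ge0$. Then taking the constant
term in $z_1$ amounts to setting $w_1=0$. Set $w_1=0$ in (i), with $J$ the
support of $\de$, and use the linear independence just proved. We see that
$E_\de$ becomes $0$ if $\de_1>0$, and becomes
$E_{(\de_2,\ldots,\de_n)}(w_2,\ldots,w_n)$ if $\de_1=0$. Induction on $n-m$
completes the proof.
\end{proof}

We return to the partition $\ka$ and to the set $J$ in \eqref{symbol}. Let
$m=n-k_1$. The fillings $\al$ in the theorem are exactly the vectors
$(0,\ldots,0,\ga)$ with $\ga\in\ZZ^m$ and $\ga>0$. Moving a box one step to the
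left is an order preserving bijection from the boxes outside the first column to
$J$. Hence $\ga^J=\al^\leftarrow$. By Lemma \ref{cauchy}(i) and Lemma
\ref{pieri},
$$
K_J(sz';w)\,\Om(X;w)=\sum_\al\sum_{\be\ge0}
s^{|\al|}\,Q_{\be/\al^\leftarrow}(X)\,D_\ga(z')\,E_\be\,.
$$
So it remains to evaluate
\begin{equation}\label{last}
\bigl\langle\,\Theta(z^{(1)})\,\Om(z';sY)\,D_\ga(z')\,E_\be\,\bigr\rangle .
\end{equation}
The product $\Theta(z^{(1)})D_\ga(z')$ is divisible by $z_1\cdots z_n$. By Lemma
\ref{cauchy}(ii) the bracket \eqref{last} vanishes unless $\be>0$.

Let $\be>0$, so that $E_\be$ is divisible by $w_1\cdots w_n$. The difference
$\Om(z^{(1)};sY)-\Theta(z^{(1)})$ is a combination of the $P_\la(z^{(1)})$ with
$\ell(\la)<k_1$. Each of these is a multiple of the symmetrisation, in the
variables $z^{(1)}$, of a monomial not involving $z_1$. By \eqref{van} we may
therefore replace $\Theta(z^{(1)})$ by $\Om(z^{(1)};sY)$ in \eqref{last}. The
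second equality of Lemma \ref{pieri} and Lemma \ref{cauchy}(iii) then give
$$
\bigl\langle\,D_\ga(z')\,\Om(z;sY)\,E_\be\,\bigr\rangle
=s^{|\be|-|\al|}\,t^{\iota(\be)-\iota(\al)}\,Q_{\be/\al}(Y).
$$
By Proposition \ref{ct}, the symbol of $A_\ka$ thus equals
$$
\frac1{b_\ka(t)}\sum_\al\sum_{\be>0}
s^{|\be|}\,t^{\iota(\be)-\iota(\al)}\,Q_{\be/\al^\leftarrow}(X)\,Q_{\be/\al}(Y).
$$
This is the symbol of the right hand side of \eqref{main}. For the empty
partition both sides of \eqref{main} equal $1$. The theorem is proved.\qed

\end{document}
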